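\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Ms}{\mathbb M^{N\times N}_{\rm sym}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathcal H^{N-1}}
\newcommand{\T}{\mathbf T}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\res}{\mathbin{\llcorner}}
\let\O=\Omega

\begin{document}

\title[Discrete brittle damage: anisotropy, angles and dimension]{Discrete brittle damage models: anisotropic materials, all mesh angles and higher dimensions}
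\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Francfort--Marigo damage energy on adaptive finite elements when the mesh size, the volume of the damaged zone and its stiffness vanish together. Bonhomme identified five $\Gamma$-limits in the plane, assuming that the minimal mesh angle $\theta_0$ is small and, in the plastic regime, that the damaged phase is isotropic. We prove that all five hold for arbitrary stiffness tensors and every $\theta_0<60^\circ$, and that the two fracture limits fail at $60^\circ$. We then obtain the elastic, trivial, plastic and brittle limits in every dimension $N$, for meshes with a lower bound on the inradius. The brittle limit is an isotropic Griffith energy whose toughness is only $2/N$ times the cost of a damaged layer, because sound elements can act as hinges inside the crack. In the remaining regime, we show that the planar formula is false for $N\geq3$, whatever the value of its geometric constant.
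\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The discrete model of brittle damage}
Let $\O\subset\R^N$, $N\geq2$, be a bounded open set with Lipschitz boundary. In the model of Francfort and Marigo \cite{FM}, the state of the body is a displacement $u$ together with the characteristic function $\chi$ of the damaged zone. Let $\mathbf A_0$ and $\mathbf A_1$ be symmetric positive definite tensors on $\Ms$, and write
$$f(\zeta)=\tfrac12\mathbf A_1\zeta:\zeta,\qquad |\zeta|_0^2=\mathbf A_0\zeta:\zeta .$$
Given $\kappa>0$, we are interested in the energies
$$\E_\e(u,\chi)=\int_\O(1-\chi)f(e(u))\,dx+\int_\O\chi\Big(\frac{\eta_\e}2|e(u)|_0^2+\frac\kappa\e\Big)dx,$$
restricted to finite elements of size $h_\e$. Here $\eta_\e\geq0$ and $h_\e>0$ tend to $0$ with $\e$, and
$$\alpha=\lim_{\e\to0}\frac{\eta_\e}\e\in[0,\infty],\qquad\beta=\lim_{\e\to0}\frac{h_\e}\e\in[0,\infty].$$

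\begin{defn}\label{def:mesh}
A mesh of $\O$ is a finite family of closed $N$-simplices which meet $\O$, cover $\O$, and intersect along common faces. Fix a function $\omega$ with $\omega(h)\to0$ as $h\to0$. We consider two classes of meshes that are \emph{admissible at scale $h$}.
\begin{itemize}
\item[(A)] Here $N=2$, $\theta_0\in(0,\pi/3]$ and $\omega(h)\geq6h$. All angles are at least $\theta_0$, and all edges have length in $[h,\omega(h)]$. We set $w=\sin\theta_0$.
\item[(B)] Here $N\geq2$ and $\omega(h)/h\to\infty$. Each simplex contains a ball of diameter $h$ and has diameter at most $\omega(h)$. We set $w=1$.
\end{itemize}
Once a class is chosen, we put $\F_\e(u,\chi)=\E_\e(u,\chi)$ if $u$ is continuous and there is a mesh, admissible at scale $h_\e$, on each simplex of which $u$ is affine and $\chi$ is a constant in $\{0,1\}$. Otherwise $\F_\e(u,\chi)=+\infty$.
\end{defn}

Class (A) is that of \cite{CDM,BB,B}. All $\Gamma$-limits are taken in $L^1(\O;\R^N)\times L^1(\O)$. They are infinite unless $\chi=0$, so we write them as functionals of $u$ alone.

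\subsection{Motivation and results}
The computations of Allaire--Jouve--Van Goethem \cite{AJVG} suggest that concentrating damage produces cracks. Without a mesh this does not happen: Babadjian--Iurlano--Rindler \cite{BIR} obtain a trivial, a plastic or an elastic limit, according to the value of $\alpha$. Their plastic limit is proved for $N\in\{2,3\}$ and isotropic tensors.

For class (A), Bonhomme \cite{B} recovered these three limits and found two fracture energies when $0<\beta<\infty$. Her theorem requires $\theta_0<45^\circ$ in the trivial regime, $\theta_0<45^\circ-\arctan\frac12\approx18.4^\circ$ in the brittle regime, and $\theta_0<\arctan\frac14\approx14^\circ$ in the plastic and intermediate regimes. The plastic regime also requires $\mathbf A_0$ to be isotropic. The threshold $18.4^\circ$ comes from the mesh of Chambolle--Dal Maso \cite{CDM}, which is also used in the approximations of the Griffith energy by Babadjian--Bonhomme \cite{BB} and Crismale--Friedrich--Seutter \cite{CFS}. All these discrete results are two-dimensional.

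We ask which of the restrictions on the tensors, the angle and the dimension are really needed. Let us introduce the limit energies.
\begin{itemize}
\item[-] For $\alpha\in(0,\infty)$, let
$$K=\big\{\sigma\in\Ms:\ \sigma:(a\odot b)\leq\sqrt{2\alpha\kappa}\,|a\odot b|_0\ \text{ for all }a,b\in\R^N\big\}.$$
Let $H(\zeta)=\max_{\sigma\in K}\sigma:\zeta$ and $W(\zeta)=\min_p\{f(\zeta-p)+H(p)\}$. We set
$$\mathcal P_\alpha(u)=\int_\O W(e(u))\,dx+\int_\O H\Big(\frac{dE^su}{d|E^su|}\Big)d|E^su|\qquad\text{for }u\in BD(\O).$$
\item[-] For $\alpha\in[0,\infty)$ and $\gamma>0$, let
$$\phi_{\alpha,\gamma}(t)=\min_{m\geq\gamma}\Big(\kappa m+\frac{\alpha t^2}{2m}\Big),\qquad
\G_{\alpha,\gamma}(u)=\int_\O f(e(u))\,dx+\int_{J_u}\phi_{\alpha,\gamma}\big(|[u]\odot\nu_u|_0\big)d\HH .$$
The domain is $GSBD^2(\O)\cap L^1(\O;\R^N)$ if $\alpha=0$, and $SBD^2(\O)$ if $\alpha>0$. Note that $\phi_{0,\gamma}\equiv\kappa\gamma$.
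\end{itemize}
All functionals are $+\infty$ outside their domain. When $0<\beta<\infty$, we fix from now on
\begin{equation}\label{eq:gamma}
\gamma=\frac{2w\beta}N=\begin{cases}\beta\sin\theta_0&\text{in class (A)},\\ 2\beta/N&\text{in class (B)}.\end{cases}
\end{equation}
In class (A), these are exactly the limit energies of \cite{B}.

\begin{thm}\label{thm:1}
Let $\mathbf A_0$ and $\mathbf A_1$ be arbitrary. In both classes of meshes, $\F_\e$ $\Gamma$-converges to the following functionals.
\begin{itemize}
\item[(i)] \emph{Linear elasticity:} $\int_\O f(e(u))\,dx$ on $H^1(\O;\R^N)$, if $\alpha=\infty$ or $\beta=\infty$.
\item[(ii)] \emph{Hencky plasticity:} $\mathcal P_\alpha$, if $\beta=0<\alpha<\infty$.
\item[(iii)] \emph{Trivial regime:} $0$ on $L^1(\O;\R^N)$, if $\alpha=\beta=0$.
\end{itemize}
In class {\rm(A)} with any $\theta_0<\pi/3$, and in class {\rm(B)}, one also has the following limits.
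\begin{itemize}
\item[(iv)] \emph{Brittle fracture:} $\G_{0,\gamma}$, if $\alpha=0<\beta<\infty$.
\item[(v)] \emph{Intermediate regime:} $\G_{\alpha,\gamma}$, if $\alpha,\beta\in(0,\infty)$ and $N=2$.
\end{itemize}
\end{thm}

The two restrictions $\theta_0<\pi/3$ and $N=2$ cannot be removed.

\begin{thm}\label{thm:2}
Let $\beta\in(0,\infty)$, and consider either
\begin{itemize}
\item[(a)] class {\rm(A)} with $\theta_0=\pi/3$ and $\alpha\in[0,\infty)$, or
\item[(b)] class {\rm(B)} with $N\geq3$ and $\alpha\in(0,\infty)$.
\end{itemize}
Then there is no $\gamma'>0$ such that $\F_\e$ $\Gamma$-converges to $\G_{\alpha,\gamma'}$.
\end{thm}

Thus the theorem of \cite{B} holds, for arbitrary tensors, if and only if $\theta_0<60^\circ$. In class (B), a layer of simplices between two parallel hyperplanes has thickness at least $h_\e$, so damaging it costs at least $\kappa\beta$ per unit area. One might expect this to be the toughness in (iv). This is true in the plane, but the toughness is $\frac23\kappa\beta$ in dimension three.

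\begin{rem}
The proof of (ii) shows that $\E_\e$, considered on $H^1(\O;\R^N)\times L^\infty(\O;\{0,1\})$, also $\Gamma$-converges to $\mathcal P_\alpha$. This extends \cite[Theorem 3.1]{BIR} to all dimensions and all tensors. For recent progress on the related, stress-based problem of light structures, see \cite{AIR,GR}.
\end{rem}

\begin{rem}
We do not identify the $\Gamma$-limit in the situations of Theorem \ref{thm:2}. In case (b), we show that the lower and upper $\Gamma$-limits lie between $\G_{\alpha,2\beta/N}$ and $\G_{\alpha,\beta}$. These bounds agree when $|[u]\odot\nu_u|_0\geq\beta\sqrt{2\kappa/\alpha}$ on $J_u$. We also stress that our recovery sequences for (iv) and (v) in class (B) use the assumption $\omega(h)/h\to\infty$.
\end{rem}

\subsection{Strategy of proof}
We denote by $\F'(u)$ and $\F''(u)$ the lower and upper $\Gamma$-limits at $(u,0)$. Both are lower semicontinuous in $L^1$.

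In the plastic regime, the lower bound comes from Plancherel's identity, as in the classical Hashin--Shtrikman bounds \cite{AK}. For the upper bound, we write the plastic strain as an optimal sum of symmetric products and superpose laminates like those of \cite{BIR,B}. A fixed mesh is sufficient.

The lower bound for fracture rests on the idea of \cite{BB} that most lines crossing the crack meet two damaged elements. We give a short proof, valid in every dimension and for every angle.

The main work lies in the upper bounds for fracture. The thresholds of \cite{CDM,B} arise from gluing local meshes together. We do no gluing: each of our meshes is the image of one periodic triangulation under a diffeomorphism.

In class (A), the map to the reference lattice must be almost conformal when $\theta_0$ is close to $\pi/3$. Its derivative along the crack has a prescribed average, so it cannot simply be given the optimal value. However, by symmetry of the equilateral lattice there are six optimal values. They span a hexagon containing the derivative of every sufficiently coarse lattice, whatever its orientation. We reach the vertices by a martingale with small steps, each realized at a smaller spatial scale. This is a form of convex integration \cite{MS} along a line, and it is inspired by Kahane's use of stopped random walks \cite{K}.

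In class (B), we replace the damaged layer by a mechanism. In most columns of the mesh only two simplices are damaged, and the $N-1$ simplices between them rotate rigidly about two parallel hinges.

\subsection{Organization of the paper}
Section \ref{sec:prelim} contains the tools and the compactness statement. Sections \ref{sec:el} to \ref{sec:int} treat the five regimes of Theorem \ref{thm:1} in turn. Theorem \ref{thm:2} is proved in Section \ref{sec:opt}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation and known results}
We write $|A|$ for the Lebesgue measure of $A$, in $\R^N$ or in a hyperplane according to the context. The norm of a gradient is the operator norm. ``Near $A$'' means ``in an open neighborhood of $A$''. A simplex is \emph{damaged} if $\chi=1$ on it, and \emph{sound} otherwise. We refer to \cite{Temam,ACDM,DM} for the spaces $BD$, $SBD^2$ and $GSBD^2$, and recall that $BD\cap GSBD^2=SBD^2$. We use the following results.

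\begin{itemize}
\item[(R1)] \cite[Theorem 11.3]{DM}. Let $U$ be bounded and open, and let $v_k\in GSBD^2(U)$ converge to $u$ in $L^1$, with $\|e(v_k)\|_{L^2}+\HH(J_{v_k})$ bounded. Then $u\in GSBD^2(U)$, $e(v_k)\rightharpoonup e(u)$ in $L^2$, and $\HH(J_u)\leq\liminf_k\HH(J_{v_k})$.
\item[(R2)] \cite[Theorems 6.2, 8.1 and 9.1]{DM}. If $u\in GSBD(\O)$, then $J_u$ is countably rectifiable. Given a unit vector $\xi$, orient $J_u$ so that $\nu_u\cdot\xi\geq0$. For a.e.\ $y\in\xi^\perp$, the slice $t\mapsto u(y+t\xi)\cdot\xi$ is in $SBV_{\rm loc}$, with approximate derivative $e(u)\xi\cdot\xi$. It jumps only at points of $J_u$, and at each such point its one-sided limits are $u^\pm\cdot\xi$.
\item[(R3)] \cite[Theorem 1.1]{CC}, \cite[Theorem 1.1]{Cr}. If $u\in GSBD^2(\O)\cap L^1$, there are $v_k\in SBV^2\cap L^\infty$ with $v_k\to u$ in $L^1$, $e(v_k)\to e(u)$ in $L^2$ and $\HH(J_{v_k}\triangle J_u)\to0$. If $u\in SBD^2(\O)$, one may also require convergence in the norm of $BD(\O)$.
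\item[(R4)] \cite[Theorem 3.1]{CT}. Let $U$ be an open cube and $u\in SBV^2\cap L^\infty(U;\R^N)$. There are $v_k\in W^{2,\infty}(U\setminus S_k;\R^N)$, where $S_k$ is a finite union of $(N-1)$-simplices with $\HH(U\cap S_k\setminus J_{v_k})=0$, such that $v_k\to u$ in $L^1$, $\nabla v_k\to\nabla u$ in $L^2$ and
$$\limsup_k\int_{\overline A\cap J_{v_k}}\varphi([v_k],\nu_{v_k})\,d\HH\leq\int_{\overline A\cap J_u}\varphi([u],\nu_u)\,d\HH .$$
This holds for every open $A\Subset U$ and every continuous $\varphi\geq0$ with $\varphi(-a,-\nu)=\varphi(a,\nu)$.
\item[(R5)] \cite{DT}, \cite[Chapter II]{Temam}. For $u\in BD(\O)$, there are $v_k\in C^\infty(\overline\O;\R^N)$ with $v_k\to u$ in $L^1$ and $\mathcal P_\alpha(v_k)\to\mathcal P_\alpha(u)$. This is the smooth approximation theorem for convex functionals of linear growth; $H$ is the recession function of $W$.
\end{itemize}

\subsection{Chords of a simplex}
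Let $T$ be a simplex with barycentric coordinates $z_0,\dots,z_N$, and let $\xi$ be a unit vector. We denote by $\pi_\xi$ the projection onto $\xi^\perp$, by $\ell_T(y)$ the length of $T\cap(y+\R\xi)$, and by $L_\xi(T)$ the maximum of $\ell_T$.

\begin{lem}\label{lem:chord}
Write $L=L_\xi(T)$. Then $1/L=\sum_i(\partial_\xi z_i)^+=\sum_i(\partial_\xi z_i)^-$, and
\begin{equation}\label{eq:chord}
|\{\ell_T\geq s\}|=\Big(1-\frac sL\Big)^{N-1}|\pi_\xi T|\quad(0<s\leq L),\qquad |T|=\frac LN|\pi_\xi T|.
\end{equation}
If $T$ belongs to a mesh admissible at scale $h$, then $L\geq wh$ and $|\nabla z_i|\leq1/(wh)$.
\end{lem}

\begin{proof}
The two sums agree because $\sum_iz_i=1$. The points $x$ and $x+s\xi$ both lie in $T$ if and only if $z_i(x)\geq s(\partial_\xi z_i)^-$ for all $i$. These inequalities define a homothetic copy of $T$ of ratio $1-s\sum_i(\partial_\xi z_i)^-$, or the empty set if this number is negative. Projecting gives the value of $L$ and the first identity in \eqref{eq:chord}. Integrating in $s$ gives the second one.

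In class (B), clearly $L\geq h$. If $N=2$, one of the two sums has a single nonzero term, so that
\begin{equation}\label{eq:chord2}
1/L=\max_i|\partial_\xi z_i|.
\end{equation}
In class (A), the heights $1/|\nabla z_i|$ are at least $h\sin\theta_0$, whence $L\geq wh$. In both classes, the choice $\xi=\nabla z_i/|\nabla z_i|$ gives the last bound.
\end{proof}

\subsection{Domain of the $\Gamma$-limit}
We call $(u_k,\chi_k)$ a \emph{bounded sequence with limit $u$} if $\e_k\to0$, $\sup_k\F_{\e_k}(u_k,\chi_k)<\infty$ and $u_k\to u$ in $L^1$. We write $h_k=h_{\e_k}$ and $\eta_k=\eta_{\e_k}$. In the lower bounds we assume, as we may, that the energies converge, and we pass to subsequences freely. In particular, $\int_\O\chi_k\leq C\e_k$ and $(1-\chi_k)e(u_k)\rightharpoonup e$ weakly in $L^2$ for some $e$. By convexity,
\begin{equation}\label{eq:bulk}
\liminf_k\int_\O(1-\chi_k)f(e(u_k))\,dx\geq\int_\O f(e)\,dx .
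\end{equation}

\begin{prop}\label{prop:domain}
Let $(u_k,\chi_k)$ be a bounded sequence with limit $u$.
\begin{itemize}
\item[(1)] If $\alpha>0$, then $u\in BD(\O)$ and $\chi_ke(u_k)\,dx$ converges weakly* to the measure $p=Eu-e\,dx$. If $\alpha=\infty$, then $p=0$.
\item[(2)] If $\beta>0$, then $u\in GSBD^2(\O)$ and $e=e(u)$. If $\beta=\infty$, then $\HH(J_u)=0$.
\end{itemize}
\end{prop}

\begin{proof}
The Cauchy--Schwarz inequality gives $\int_\O\chi_k|e(u_k)|_0\leq C\sqrt{\e_k/\eta_k}$, which proves (1).

For (2), let $v_k=(1-\chi_k)u_k$. Then $v_k\to u$ in $L^1$ and $e(v_k)=(1-\chi_k)e(u_k)$. By Lemma \ref{lem:chord}, $\HH(\partial T)=N|T|\sum_i|\nabla z_i|\leq C|T|/h_k$. Hence, for $U\Subset\O$ and $k$ large, $\HH(J_{v_k}\cap U)\leq C\e_k/h_k$, with $C$ independent of $U$. We apply (R1) and let $U$ increase to $\O$.
\end{proof}

\section{Linear elasticity}\label{sec:el}

Let $\T_0$ be the equilateral triangulation of side $1$ in class (A). In class (B), let it be any periodic triangulation whose simplices contain balls of diameter $1$. For small $h$, the simplices of $h\T_0$ meeting $\O$ form an admissible mesh.

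\begin{prop}
Statement {\rm(i)} of Theorem \ref{thm:1} holds.
\end{prop}

\begin{proof}
\emph{Lower bound.} Consider a bounded sequence with limit $u$. If $\alpha=\infty$, then $Eu=e\,dx$ by Proposition \ref{prop:domain}. If $\beta=\infty$, then by Proposition \ref{prop:domain} and (R2) almost all slices of $u$ are locally absolutely continuous with derivative $e\,\xi\cdot\xi$, and again $Eu=e\,dx$. Korn's inequality gives $u\in H^1$, and we conclude by \eqref{eq:bulk}.

\emph{Upper bound.} By density we may take $u\in C_c^\infty(\R^N;\R^N)$. Its Lagrange interpolants on $h_\e\T_0$ converge to $u$ in $H^1$, and we choose $\chi_\e=0$.
\end{proof}

\section{Hencky plasticity}

\begin{prop}\label{prop:hencky}
Statement {\rm(ii)} of Theorem \ref{thm:1} holds.
\end{prop}

\begin{proof}
\emph{Lower bound.} Let $\sigma\in K$ and $v\in H^1(\R^N;\R^N)$. At each frequency, the real and imaginary parts of the Fourier transform of $e(v)$ are symmetric products. By the definition of $K$ and Plancherel's identity,
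\begin{equation}\label{eq:planch}
\int_{\R^N}(\sigma:e(v))^2\,dx\leq2\alpha\kappa\int_{\R^N}|e(v)|_0^2\,dx .
\end{equation}
Consider a bounded sequence with limit $u$. The functions $\sqrt{\e_k}\,u_k$ tend to $0$ in $L^1$, and their strains are bounded in $L^2$. By the theorems of Korn and Rellich, they tend to $0$ in $L^2$. Moreover, $\e_k\int_\O(1-\chi_k)|e(u_k)|_0^2\to0$. Applying \eqref{eq:planch} to $v=\psi u_k$, with $\psi\in C_c^\infty(\O)$, we therefore get
$$\frac{\e_k}{4\kappa}\int_\O\psi^2(\sigma:e(u_k))^2\,dx\leq\int_\O\psi^2\chi_k\frac{\eta_k}2|e(u_k)|_0^2\,dx+o(1).$$
Since $\chi_k\,t\leq\kappa\chi_k/\e_k+\e_kt^2/(4\kappa)$ for all $t\in\R$, it follows that
$$\int_\O\psi^2\chi_k\,\sigma:e(u_k)\,dx\leq\int_\O\psi^2\chi_k\Big(\frac\kappa{\e_k}+\frac{\eta_k}2|e(u_k)|_0^2\Big)dx+o(1).$$
Let $\mathcal D$ be the weak* limit of the measures $\chi_k(\kappa/\e_k+\eta_k|e(u_k)|_0^2/2)\,dx$. We have shown that $\sigma:p\leq\mathcal D$ as measures. Letting $\sigma$ range over a countable dense subset of $K$ gives $H(dp/d|p|)\,|p|\leq\mathcal D$. Since $p=(e(u)-e)\,dx+E^su$, inequality \eqref{eq:bulk} yields
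$$\lim_k\F_{\e_k}(u_k,\chi_k)\geq\int_\O\big(f(e)+H(e(u)-e)\big)dx+\int_\O H\Big(\frac{dE^su}{d|E^su|}\Big)d|E^su|\geq\mathcal P_\alpha(u).$$
This argument does not use the mesh.

\medskip
\emph{Upper bound.} The set $K$ is the polar of the compact symmetric set $\{a\odot b:\sqrt{2\alpha\kappa}|a\odot b|_0\leq1\}$, which spans $\Ms$. By the bipolar theorem, $H$ is the gauge of its convex hull:
\begin{equation}\label{eq:H}
H(\zeta)=\min\Big\{\sqrt{2\alpha\kappa}\sum_i|a_i\odot b_i|_0:\ \zeta=\sum_ia_i\odot b_i\ \text{(finite sum)}\Big\}.
\end{equation}
By (R5) we may take $u\in C_c^\infty(\R^N;\R^N)$. Fix $\delta>0$. Cover most of $\O$ by small disjoint cubes on which $e(u)$ is almost constant. On each of them, choose an optimal $p$ in the definition of $W$ and decompose it by \eqref{eq:H}. We obtain finitely many closed cubes $Q_i\subset\O$, with repetitions, vectors $a_i\neq0$, unit vectors $b_i$, and smooth cut-off functions $0\leq\psi_i\leq1$ supported inside $Q_i$, such that $q=\sum_i\psi_i\,a_i\odot b_i$ satisfies
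\begin{equation}\label{eq:dec}
\int_\O f(e(u)-q)\,dx+\sqrt{2\alpha\kappa}\sum_i|a_i\odot b_i|_0|Q_i|<\mathcal P_\alpha(u)+\delta .
\end{equation}
After a small perturbation, no two of the $b_i$ are parallel.

Let $\Lambda_\vartheta:\R\to[0,1]$ be the continuous $1$-periodic function vanishing at $0$, with slope $1/\vartheta-1$ on $(0,\vartheta)$ and $-1$ on $(\vartheta,1)$. Put $t_i=|a_i\odot b_i|_0\sqrt{\alpha/(2\kappa)}$. For a fixed integer $n$, define
$$v_\e(x)=u(x)+\frac1n\sum_i\psi_i(x)\Lambda_{\e t_i}(n\,x\cdot b_i)\,a_i,\qquad D_i=\{x\in Q_i:\ n\,x\cdot b_i\in[0,\e t_i]+\Z\}.$$
With $C$ independent of $n$ and $\e$, we have $|v_\e-u|\leq C/n$ and
$$\Big|e(v_\e)-e(u)+q-\sum_i\frac{\psi_i}{\e t_i}\one_{D_i}\,a_i\odot b_i\Big|_0\leq\frac Cn .$$
Let $u_\e$ be the Lagrange interpolant of $v_\e$ on $h_\e\T_0$, and damage the simplices meeting $\bigcup_iD_i$. There are three kinds of simplices; the constants below may depend on $n$.
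\begin{itemize}
\item[-] Those which meet some $\partial D_i$, or lie in two of the $D_i$, have total volume $O(h_\e+\e^2)=o(\e)$. Since $|\nabla u_\e|=O(1/\e)$, their energy tends to $0$.
\item[-] Any other damaged simplex lies in one $D_i$ and avoids the others. There $|\nabla^2v_\e|=O(1/\e)$, so $e(u_\e)=\psi_i\,a_i\odot b_i/(\e t_i)+O(1)$.
\item[-] On a sound simplex $|\nabla^2v_\e|=O(1)$, so $e(u_\e)=e(v_\e)+O(h_\e)$.
\end{itemize}
Also $u_\e-v_\e\to0$ uniformly. By convergence of Riemann sums, $\limsup_\e|D_i|/\e\to t_i|Q_i|$ as $n\to\infty$. Letting $\e\to0$ and then $n\to\infty$, a diagonal argument gives
$$\F''(u)\leq\int_\O f(e(u)-q)\,dx+\sum_i\Big(\kappa t_i+\frac{\alpha|a_i\odot b_i|_0^2}{2t_i}\Big)|Q_i|.$$
By the choice of $t_i$, this is the left-hand side of \eqref{eq:dec}. We let $\delta\to0$.
\end{proof}

\section{Trivial regime}

\begin{prop}
Statement {\rm(iii)} of Theorem \ref{thm:1} holds.
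\end{prop}

\begin{proof}
Only the upper bound needs a proof. For any $\alpha'>0$ we have $\eta_\e\leq\alpha'\e$ when $\e$ is small, so $\F''\leq\mathcal P_{\alpha'}$ by Proposition \ref{prop:hencky}. If $u\in C^\infty(\overline\O;\R^N)$, then $\mathcal P_{\alpha'}(u)\leq C\sqrt{\alpha'}$, and hence $\F''(u)=0$. Such functions are dense in $L^1$.
\end{proof}

\section{Brittle fracture}\label{sec:brittle}

\begin{prop}\label{prop:brittle}
Statement {\rm(iv)} of Theorem \ref{thm:1} holds.
\end{prop}

The proof occupies the whole section. We assume $\beta\in(0,\infty)$. All lemmas are stated for $\alpha\in[0,\infty)$, since they are used again in Section \ref{sec:int}.

\subsection{Lower bound}
Consider a bounded sequence with limit $u$. Let $\mu$ be the weak* limit of $\e_k^{-1}\chi_k\,dx$, and let $m$ be the density of $\mu$ with respect to $\HH\res J_u$.

\begin{lem}\label{lem:count}
Let $B\subset\O$ be open, $\xi$ a unit vector and $l>0$. Assume that $L_\xi(T)\geq lh_k$ for all simplices of the $k$-th mesh which meet $B$. Then
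$$m\geq\frac{2l\beta}N|\nu_u\cdot\xi|\qquad\HH\text{-a.e.\ on }\{x\in J_u\cap B:\ [u]\cdot\xi\neq0\}.$$
\end{lem}

\begin{proof}
\textbf{Step 1: reduction to a graph.} Orient $J_u$ so that $\nu_u\cdot\xi\geq0$. By rectifiability and Lusin's theorem, the part of $J_u\cap B$ where $[u]\cdot\xi\neq0$ and $\nu_u\cdot\xi\neq0$ is, up to a null set, a countable union of sets
$$\Gamma=\{y+g(y)\xi:\ y\in E\}.$$
Here $E\subset\xi^\perp$ is compact, $g$ is Lipschitz, and $j(y)=[u](y+g(y)\xi)\cdot\xi$ is continuous and nowhere zero on $E$. Compact subsets of $\Gamma$ have the same form, and $|E|=\int_\Gamma|\nu_u\cdot\xi|\,d\HH$. So it suffices to prove that $\mu(\Gamma)\geq2l\beta|E|/N$.

\smallskip
\textbf{Step 2: the jump takes place in the damaged zone.} For small $r>0$, let $I_y=\{y+t\xi:|t-g(y)|\leq r\}$. The set $U_r=\bigcup_{y\in E}I_y$ is compact in $B$. Define
$$s_k(y)=\int_{I_y}\chi_k\,e(u_k)\xi\cdot\xi\,dt .$$
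Fix $\delta\in(0,1/5]$. Let $E_k$ be the set of $y\in E$ such that the endpoints of $I_y$ lie in no damaged simplex and $|s_k(y)-j(y)|\leq\delta|j(y)|$. We claim that, along a suitable sequence $r\to0$,
\begin{equation}\label{eq:good}
\limsup_k|E\setminus E_k|\to0 .
\end{equation}
We may assume that $u_k\to u$ and $\chi_k\to0$ almost everywhere. By Fubini's theorem, the following holds for a.e.\ $r$ and a.e.\ $y\in E$: the endpoints of $I_y$ eventually avoid the damaged simplices, and the increment of $u_k\cdot\xi$ along $I_y$ converges to the increment $j_r(y)$ of $u\cdot\xi$. By (R2), $j_r\to j$ in measure along a sequence of such $r\to0$. Finally, the increment of $u_k\cdot\xi$ differs from $s_k$ by $\int_{I_y}(1-\chi_k)e(u_k)\xi\cdot\xi\,dt$, whose norm in $L^2(E)$ is at most $C\sqrt r$. This proves \eqref{eq:good}.

\smallskip
\textbf{Step 3: counting.} If $y\in E_k$, then $I_y$ meets at least one damaged simplex. Let $E_{k,T}$ be the set of $y\in E_k$ for which $T$ is the only one. For such $y$, the segment $I_y$ contains the whole chord of $T$. Thus $s_k=c_T\ell_T$ a.e.\ on $E_{k,T}$, where $c_T$ is the value of $e(u_k)\xi\cdot\xi$ on $T$.

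The diameters of the simplices tend to $0$, and $\log|j|$ is uniformly continuous. So, for $k$ large, the ratio of two values of $\ell_T$ on $E_{k,T}$ is, outside a null set, at most $(1+\delta)^2/(1-\delta)\leq1+4\delta$. The first identity in \eqref{eq:chord} then gives $|E_{k,T}|\leq4N\delta|\pi_\xi T|$. Summing over the damaged simplices which meet $U_r$, we obtain
$$2|E_k|\leq\sum_T|\pi_\xi T|+\sum_T|E_{k,T}|\leq(1+4N\delta)\frac N{lh_k}\sum_T|T| .$$
Since $U_r$ is compact, $\limsup_k\e_k^{-1}\sum_T|T|\leq\mu(U_r)$. We let $k\to\infty$, then $r\to0$ using \eqref{eq:good}, and finally $\delta\to0$.
\end{proof}

By Lemma \ref{lem:chord}, we may take $B=\O$, $l=w$, and any $\xi$ in a countable dense set of directions. At each point of $J_u$, those with $[u]\cdot\xi\neq0$ are still dense. Hence
\begin{equation}\label{eq:m}
m\geq\gamma\qquad\HH\text{-a.e.\ on }J_u .
\end{equation}
Together with \eqref{eq:bulk} and Proposition \ref{prop:domain}, this gives $\F'\geq\G_{0,\gamma}$.

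\subsection{Upper bound: reduction to periodic profiles}
We call $(v,\Sigma)$ a \emph{simple pair} if $\Sigma$ is a finite disjoint union of compact convex $(N-1)$-dimensional polytopes $\Sigma_i$, with normals $\nu_i$, and $v\in W^{2,\infty}(\R^N\setminus\Sigma;\R^N)$ has bounded support. A \emph{patch} is a closed $(N-1)$-cube in the relative interior of some $\Sigma_i$, near which $v$ equals constants $v^\pm$ on the two sides of $\Sigma_i$. Its \emph{jump} is $v^+-v^-$.

\begin{lem}\label{lem:density}
Let $\gamma'>0$, $\G_{\alpha,\gamma'}(u)<\infty$ and $\delta>0$. There is a simple pair $(v,\Sigma)$, and patches $Q_i\subset\Sigma_i$ for some of the indices $i$, with jumps $a_i\notin\R\nu_i$, such that
\begin{gather*}
\|v-u\|_{L^1(\O)}\leq\delta,\qquad(1+\|v\|_\infty^2)\,\HH\Big(\Sigma\setminus\bigcup_iQ_i\Big)\leq\delta,\\
\int_\O f(e(v))\,dx+\sum_i\phi_{\alpha,\gamma'}(|a_i\odot\nu_i|_0)\,\HH(Q_i\cap\overline\O)\leq\G_{\alpha,\gamma'}(u)+\delta .
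\end{gather*}
\end{lem}

\begin{proof}
The function $\phi_{\alpha,\gamma'}$ is Lipschitz, and it is constant if $\alpha=0$. By (R3), we may thus assume $u\in SBV^2\cap L^\infty$. Extend $u$ by reflection in Lipschitz charts, so that $\HH(J_u\cap\partial\O)=0$. Apply (R4) in a large cube with $A=\O$, and cut off far from $\overline\O$. We get a finite union $\Sigma^0$ of $(N-1)$-simplices and a function $v^0\in W^{2,\infty}(\R^N\setminus\Sigma^0)$ with bounded support, such that $\|v^0-u\|_{L^1(\O)}\leq\delta/2$ and
$$\int_\O f(e(v^0))\,dx+\int_{\Sigma^0\cap\overline\O}\phi_{\alpha,\gamma'}(|[v^0]\odot\nu|_0)\,d\HH\leq\G_{\alpha,\gamma'}(u)+\frac\delta2 .$$
Subdivide $\Sigma^0$ into convex polytopes which meet only within the union $\Xi$ of their relative boundaries. Fix a small $d>0$, and cut each polytope into cells by a cubic grid of side $r\ll d$. Call a cell $Q$ \emph{regular} if it is a full cube at distance at least $d$ from $\Xi$. For small $r$, the open $N$-cubes $\widehat Q$ having the regular cells as middle sections are disjoint, and $\widehat Q\cap\Sigma^0\subset Q$.

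On the two halves of $\widehat Q$, the function $v^0$ is within $O(r)$ of constants $v^\pm$. We choose them so that $v^+-v^-$ is not parallel to the normal. Using a cut-off function supported in $\widehat Q$, replace $v^0$ by $v^\pm$ near the concentric cube of ratio $1-d$. This changes the function by $O(r)$, and its gradient by $O(1/d)$ on a set of volume $O(r)$. The middle sections of the smaller cubes are the $Q_i$. They cover $\Sigma^0$ up to measure $O(d)$. We choose $d$, and then $r$, small.

Finally, the union of the relative boundaries of all cells is compact and has finite $\mathcal H^{N-2}$ measure, hence zero $H^1$-capacity. So there is a smooth $0\leq\psi\leq1$, equal to $1$ near this set and to $0$ near the $Q_i$, with arbitrarily small $H^1$ norm. After multiplication by $1-\psi$, our function is of class $W^{2,\infty}$ outside slightly shrunken cells. These are pairwise disjoint, and we take them as the $\Sigma_i$.
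\end{proof}

We now describe the meshes. A \emph{chart} is a smooth map $\Psi:\R^N\to\R^N$ with everywhere invertible gradient, which is affine outside a compact set. Being proper, it is a diffeomorphism, and $\Phi=\Psi^{-1}$ has bounded first and second derivatives.

Let $\T$ be a periodic triangulation of $\R^N$, and let $\Phi_h$ be the Lagrange interpolant of $\Phi$ on $h\T$. The map $\Phi_h\circ\Psi-{\rm id}$ has Lipschitz constant $O(h)$. So, for small $h$, $\Phi_h$ is a homeomorphism and
$$\T_h^\Psi:=\Phi_h(h\T)$$
is a triangulation of $\R^N$. Each of its simplices is a translate of $hG^{-1}T$, with $T\in\T$ and $G$ within $O(h)$ of the compact set $\nabla\Psi(\R^N)$. We say that $\Psi$ is \emph{admissible} if $\T_h^\Psi$ satisfies the constraints of Definition \ref{def:mesh} for all small $h$.

\begin{defn}
A \emph{profile} for $(a,\nu)$ on a triangulation of $\R^N$ is a pair $(U,X)$, where $U$ is continuous and affine on each simplex and $X\in\{0,1\}$ is constant on each simplex, such that:
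\begin{itemize}
\item[-] $(U,X)$ is periodic under a lattice spanning $\nu^\perp$;
\item[-] $(U,X)=(0,0)$ if $x\cdot\nu<-R$ and $(U,X)=(a,0)$ if $x\cdot\nu>R$, for some $R$;
\item[-] $e(U)=0$ where $X=0$.
\end{itemize}
Its \emph{thickness} and its \emph{cost} are the integrals, per unit area of $\nu^\perp$, of $X$ and of $X\big(\kappa\beta+\frac\alpha{2\beta}|e(U)|_0^2\big)$ respectively.
\end{defn}

For example, suppose the triangulation consists of layers $\{kd\leq x\cdot\nu\leq(k+1)d\}$, $k\in\Z$, and let $t$ be a positive multiple of $d$. Then $U=a\min\{1,(x\cdot\nu)^+/t\}$ and $X=\one_{\{0<x\cdot\nu<t\}}$ define the \emph{layer profile}, of cost
\begin{equation}\label{eq:layer}
\kappa\beta t+\frac{\alpha|a\odot\nu|_0^2}{2\beta t}.
\end{equation}

\begin{lem}\label{lem:assembly}
Let $(v,\Sigma)$ be a simple pair, $P_j$ finitely many disjoint patches, and $\Psi$ an admissible chart. Assume that, for small $h$, the simplices of $\T_h^\Psi$ meeting $\Sigma_i$ stay within distance $6h$ of its hyperplane. Assume also that $\nabla\Psi\equiv G_j$ near $P_j$, and that $G_j^{-1}\T$ carries a profile $(U_j,X_j)$ of cost $c_j$ for the jump and the normal of $P_j$. Then
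$$\F''(v)\leq\int_\O f(e(v))\,dx+\sum_jc_j\HH(P_j\cap\overline\O)+C_*(1+\|v\|_\infty^2)\,\HH\Big(\Sigma\setminus\bigcup_jP_j\Big),$$
where $C_*$ depends only on $N$, $w$, $\alpha$, $\beta$, $\kappa$ and $\mathbf A_0$.
\end{lem}

\begin{proof}
Write $h=h_\e$. Choose disjoint thin closed boxes $Z_j$, with middle sections $P_j$, near which $v=v_j^\pm$ and $\nabla\Psi=G_j$. Near $Z_j$, the mesh $\T_h^\Psi$ coincides with $x_{j,h}+hG_j^{-1}\T$. By periodicity, we can choose $x_{j,h}$ within $O(h)$ of $P_j$.

At a vertex $x\in Z_j$, put $u_\e(x)=v_j^-+U_j((x-x_{j,h})/h)$. At the other vertices, put $u_\e(x)=v(x)$, using either trace on $\Sigma$. The two rules can disagree only within $O(h)$ of the patches; we call \emph{modified} the vertices where they do. On the simplices contained in $Z_j$, let $\chi_\e=X_j((\cdot-x_{j,h})/h)$. Any other simplex is damaged if and only if it meets $\Sigma$ or has a modified vertex. The functions $u_\e$ are uniformly bounded, $|\nabla u_\e|=O(1/h)$, and $(u_\e,\chi_\e)\to(v,0)$ in $L^1$.

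On a sound simplex, either $e(u_\e)=0$, or $u_\e$ interpolates $v$ away from $\Sigma$ and $|\nabla u_\e-\nabla v|=O(h)$. The sound simplices thus contribute at most $\int_\O f(e(v))+o(1)$. The damaged ones fall into three groups.
\begin{itemize}
\item[-] By periodicity, the energy measure of those contained in $Z_j$ converges weakly* to $c_j\HH\res P_j$. In the limit, they contribute at most $c_j\HH(P_j\cap\overline\O)$.
\item[-] The other simplices which meet a patch or have a modified vertex lie within $O(h)$ of the relative boundaries of the patches. Their volume is $O(h^2)$ and their energy is $O(h)$.
\item[-] The remaining ones meet $\Sigma\setminus\bigcup_jP_j$. By assumption, their volume is at most $12h\,\HH(\Sigma\setminus\bigcup_jP_j)+O(h^2)$. On them, $|\nabla u_\e|\leq(N+1)\|v\|_\infty/(wh)$ by Lemma \ref{lem:chord}.
\end{itemize}
Adding these contributions proves the lemma.
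\end{proof}

The normal derivative of a chart along a flat set is easy to change.

\begin{lem}\label{lem:stretch}
Let $\V$ be an open set of invertible matrices, and $\Psi$ a chart with gradient in $\V$. Let $P$ be a compact subset of a hyperplane with normal $\nu$, and let $\nabla\Psi\equiv G$ on an open set $O\supset P$. Assume that the segment $[G,G+c\otimes\nu]$ lies in $\V$. Then $\Psi$ can be changed in a compact subset of $O$ into a chart whose gradient lies in $\V$ and equals $G+c\otimes\nu$ near $P$.
\end{lem}

\begin{proof}
We may assume $P\subset\nu^\perp$. Take $\psi\in C_c^\infty(O;[0,1])$ equal to $1$ near $P$. Take $b\in C_c^\infty(\R)$ with $b(t)=t$ near $0$ and $-\tau\leq b'\leq1$. Add $\rho\,\psi(x)b(x\cdot\nu/\rho)\,c$ to $\Psi$. In $O$, the new gradient is $G+\psi b'c\otimes\nu+O(\rho)$. It lies in $\V$ if $\tau$, and then $\rho$, are small.
\end{proof}

\subsection{Upper bound in class (A): fitting a lattice to the crack}
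We identify $\R^2$ with $\C$, and $g\in\C$ with the matrix of $z\mapsto gz$. Let $\T$ be the equilateral triangulation with vertex set $\Z+e^{i\pi/3}\Z$.

\begin{lem}\label{lem:walk}
Let $1<s<4$, $|g_0|=1/5$ and $\tau,\delta>0$. Let $I\subset\R$ be a compact interval and $O\subset\C$ an open neighborhood of $I$. There is a smooth map $\Psi$, equal to $g_0z$ outside a compact subset of $O$, such that:
\begin{itemize}
\item[-] $\nabla\Psi$ is everywhere within distance $\tau$ of $\{g\in\C:\ 1/5\leq|g|\leq1/s\}$;
\item[-] there are finitely many disjoint compact intervals in $I$, of total length at least $(1-\delta)|I|$, near each of which $\nabla\Psi$ is a constant of the form $s^{-1}e^{ik\pi/3}$.
\end{itemize}
\end{lem}

\begin{proof}
\textbf{Step 1: one oscillation.} Let $J\subset\R$ be a compact interval, $O'\subset\C$ an open neighborhood of $J$, and $d\in(0,1)$. We construct $\varphi\in C_c^\infty(O';\C)$ such that
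$$|\nabla\varphi|\leq C_0,\qquad\nabla\varphi=\pm1\ \text{ near }J^\pm .$$
Here $C_0$ is universal, and $J^\pm\subset J$ are finite unions of compact intervals with $|J^\pm|\geq(1-d)|J|/2$.

Take $\rho>0$ with $J\times[-\rho,\rho]\subset O'$. Let $\sigma$ be a smoothed sawtooth function supported inside $J$, with $|\sigma|\leq\rho$, $|\sigma'|\leq1$, and $\sigma'=\pm1$ near such sets $J^\pm$. Take $0<\rho'\leq\rho$ with $\rho'\|\sigma''\|_\infty\leq1$, and a fixed $\psi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Then
$$\varphi(x+iy)=\sigma(x)\,\psi(y/\rho)+i\,\sigma'(x)\,y\,\psi(y/\rho')$$
has the required properties. Indeed, it equals $\sigma(x)\pm iy$ near $J^\pm$.

\smallskip
\textbf{Step 2: a random walk.} Let $\mathsf H$ be the hexagon with vertices $s^{-1}e^{ik\pi/3}$. Its inradius exceeds $\sqrt3/8>1/5$. Let $S_0$ be the chord of $\mathsf H$ tangent at $g_0$ to the circle $\{|g|=1/5\}$. The set $\mathsf R=S_0\cup\partial\mathsf H$ lies in $\{1/5\leq|g|\leq1/s\}$.

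Let $g\in\mathsf R$ not be a vertex. Denote by $S(g)$ the side containing $g$ if $g\in\partial\mathsf H$, and put $S(g)=S_0$ otherwise. Let $b(g)$ be a complex number of largest modulus such that $|b(g)|\leq\tau/C_0$ and $g\pm b(g)\in S(g)$. Consider the walk which starts at $g_0$, moves from $g$ to $g\pm b(g)$ with equal probabilities, and stops at the vertices.

From any position, always moving towards a nearest endpoint of $S(g)$ leads to a vertex in at most $n_0$ steps, where $n_0$ depends only on $\tau$. The probability of not having stopped after $kn_0$ steps is therefore at most $(1-2^{-n_0})^k$. Fix $n$ such that the walk stops within $n$ steps with probability at least $1-\delta/2$. Then fix $d$ with $(1-d)^n\geq1-\delta/2$.

\smallskip
\textbf{Step 3: iteration.} Start from $\Psi=g_0z$ and the interval $I$, labelled $g_0$. At each stage we have finitely many disjoint compact intervals with labels in $\mathsf R$, and $\nabla\Psi$ equals the label near each interval.

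Choose disjoint neighborhoods of these intervals, contained in $O$, on which $\nabla\Psi$ is constant. For each interval $J$ whose label $g$ is not a vertex, take $\varphi$ from Step 1 in the corresponding neighborhood, and add $b(g)\varphi$ to $\Psi$. Then replace $J$ by the components of $J^\pm$, labelled $g\pm b(g)$.

Each modification takes place where the gradient was exactly some $g\in\mathsf R$, and changes it by at most $\tau$. Hence the errors do not accumulate, and the first property holds at every stage. The intervals produced by a given sequence of $k$ signs have total length at least $2^{-k}(1-d)^k|I|$. After $n$ stages, the intervals labelled by vertices thus have total length at least $(1-\delta/2)^2|I|$.
\end{proof}

\begin{lem}\label{lem:upperA}
In class {\rm(A)} with $\theta_0<\pi/3$, one has $\F''\leq\G_{\alpha,\gamma}$.
\end{lem}

\begin{proof}
Let $\V$ be the open set of invertible matrices $G$ such that the triangles of $G^{-1}\T$ have angles greater than $\theta_0$ and edges of length in $(1,6)$. Any chart with gradient in $\V$ is admissible, with edges shorter than $6h$. Since $\theta_0<\pi/3$, the set $\V$ contains every $g\in\C$ with $1/6<|g|<1$.

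Let $\G_{\alpha,\gamma}(u)<\infty$, and take $v$, $\Sigma$ and $Q_i$ from Lemma \ref{lem:density} with $\gamma'=\gamma$. Fix numbers $t_i>\sin\theta_0$. We start from $\Psi(z)=z/5$ and modify it in disjoint neighborhoods of the segments $Q_i$.

Fix $i$, and use rotated and translated coordinates in which $Q_i\subset\R$. The initial gradient becomes some $g_0$ with $|g_0|=1/5$, and $\V$ is unchanged. Choose $\theta\in(\theta_0,\pi/3)$ with $\sin\theta<t_i$, and put
$$n=\Big\lceil\frac{t_i}{\sin\theta}\Big\rceil-1,\qquad\lambda=\frac{t_i}{n\sin\theta}\in(1,2],\qquad s=2\lambda\cos\theta\in(1,4).$$
Apply Lemma \ref{lem:walk} with $\tau$ so small that the gradient stays in $\V$. We obtain disjoint segments $P_j\subset Q_i$, covering $Q_i$ up to an arbitrarily small length. Near $P_j$, the gradient is a constant $g$ with $g^{-1}\T=s\T$.

For $1\leq q\leq\sqrt3/\tan\theta$, let $G_q=g\,{\rm diag}(1,q)=g+(q-1)(ge_2)\otimes e_2$. The triangles of $G_q^{-1}\T$ are isosceles, with a horizontal base of length $s$, base angles in $[\theta,\pi/3]$, and legs of length in $[\lambda,s]$. Hence $G_q\in\V$. By Lemma \ref{lem:stretch}, we can arrange that $\nabla\Psi=G_q$ near $P_j$, with $q=\sqrt3/\tan\theta$. The corresponding triangulation consists of horizontal layers of height $\lambda\sin\theta=t_i/n$. It therefore carries the layer profile of thickness $t_i$.

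We apply Lemma \ref{lem:assembly} and let the length of $\bigcup_iQ_i\setminus\bigcup_jP_j$ tend to $0$. By \eqref{eq:layer},
$$\F''(v)\leq\int_\O f(e(v))\,dx+\sum_i\Big(\kappa\beta t_i+\frac{\alpha|a_i\odot\nu_i|_0^2}{2\beta t_i}\Big)\mathcal H^1(Q_i\cap\overline\O)+C_*\delta .$$
Taking the infimum over $t_i>\sin\theta_0$ gives $\F''(v)\leq\G_{\alpha,\gamma}(u)+(1+C_*)\delta$. We let $\delta\to0$ and use the lower semicontinuity of $\F''$.
\end{proof}

\subsection{Upper bound in class (B): hinges}
We call a $\Z^N$-periodic triangulation \emph{columnar} if each simplex lies in a slab $\{k\leq x_N\leq k+1\}$, $k\in\Z$, and has an edge of the form $[x,x+e_N]$.

\begin{lem}\label{lem:hinge}
For every $d>0$, there is a columnar triangulation carrying a profile for $(e_1,e_N)$ of thickness at most $2/N+2d$.
\end{lem}

\begin{proof}
\textbf{Step 1: the base.} Call a simplex of $\R^{N-1}$ \emph{pointed} if, for some $c$, it has a facet in $\{x_1=c\}$ and its remaining vertex, the \emph{apex}, in $\{x_1<c\}$. We construct a $\Z^{N-1}$-periodic triangulation of $\R^{N-1}$ containing a periodic family of \emph{selected} simplices. These are pointed, pairwise disjoint, and cover a volume fraction at least $1-d$.

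Every simplex $S$ contains in its interior a pointed simplex $S'$ with $|S'|\geq c_N|S|$, where $c_N>0$ depends only on $N$. To see this, map $S$ affinely onto a regular simplex, and inscribe a suitably rotated regular simplex in the ball concentric with its inscribed ball and of half the radius.

The upper faces of the convex hull of $(S\times\{0\})\cup(S'\times\{1\})$ project onto a polyhedral subdivision of $S$. This subdivision has $S'$ as a cell and does not subdivide $\partial S$. Like any polyhedral complex, it can be triangulated without adding vertices, which preserves both properties.

Starting from any $\Z^{N-1}$-periodic triangulation, we perform this operation periodically in each unselected simplex $S$, and select $S'$. After $n$ rounds, the unselected fraction is at most $(1-c_N)^n$. The selected simplices are disjoint, because each lies in the interior of a previously unselected one.

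\smallskip
\textbf{Step 2: the columns.} Order the vertices of the base lexicographically. Let $S$ be a base simplex with vertices $y_0<\dots<y_{N-1}$. Put $p_{i+kN}=(y_i,k)$ for $0\leq i<N$ and $k\in\Z$, and
$$T_j={\rm conv}\{p_j,\dots,p_{j+N}\},\qquad j\in\Z .$$
The simplices $T_{kN},\dots,T_{kN+N-1}$ form the standard staircase triangulation of the prism $S\times[k,k+1]$. Each has volume $|S|/N$ and a vertical edge $[p_j,p_{j+N}]$ of length $1$. Neighboring prisms match, since the order is global. We obtain a columnar triangulation.

\smallskip
\textbf{Step 3: the mechanism.} At a vertex $(y,k)$, put $U=0$ if $k\leq0$ and $U=e_1$ if $k\geq1$, with one exception for each selected simplex $S$. The apex of $S$ is $y_0$, and its other vertices lie in some $\{x_1=c\}$. Consider the infinitesimal rigid motion
$$R(x)=x_Ne_1-(x_1-c)e_N,$$
and put $U(y_0,1)=R(y_0,1)$.

For $1\leq i<N$, we have $R(y_i,0)=0$ and $R(y_i,1)=e_1$. The selected simplices are disjoint, so these $y_i$ are not apexes of selected simplices. It follows that $U=R$ at $p_1,\dots,p_{2N-1}$. In the column over $S$, we thus have
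$$U=0\ \text{ on }T_j\ (j<0),\qquad U=R\ \text{ on }T_1,\dots,T_{N-1},\qquad U=e_1\ \text{ on }T_j\ (j>N).$$
In this column we damage only $T_0$ and $T_N$, of total volume $2|S|/N$. In the unselected columns we damage all simplices in $\{0\leq x_N\leq2\}$; the function $U$ is constant below and above this slab. This gives the required profile.
\end{proof}

Profiles can be transported by linear maps. Let $G$ be invertible, with last row $\nu/\lambda$ and first row $a/q$, where $|\nu|=1$, $\lambda>0$ and $q\neq0$. The function $x\mapsto qG^TU(Gx)$ has strain $qG^Te(U)(Gx)\,G$. Hence, for the triangulation $\T$ of Lemma \ref{lem:hinge},
\begin{equation}\label{eq:transport}
G^{-1}\T\ \text{ carries a profile for }(a,\nu)\text{ of thickness at most }\lambda(2/N+2d).
\end{equation}

\begin{lem}\label{lem:chartB}
Let $\T$ be columnar, and let $\Sigma_i$ be finitely many disjoint compact convex $(N-1)$-polytopes with normals $\nu_i$. Let $\lambda_i\in(1,2]$, and let $M_i$ be matrices with positive determinant and last row $\nu_i$. There are numbers $d_i>0$ and a chart $\Psi$, admissible for class {\rm(B)}, such that
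$$\nabla\Psi={\rm diag}(d_i,\dots,d_i,1/\lambda_i)\,M_i\qquad\text{near }\Sigma_i .$$
In particular, near $\Sigma_i$, the mesh $\T_h^\Psi$ consists of layers of height $\lambda_ih$ parallel to $\Sigma_i$.
\end{lem}

\begin{proof}
Let $\lambda=\min_i\lambda_i$, and choose $\rho>0$ such that every $T\in\T$ contains a ball of diameter $\rho$. Put $\tau=(1-1/\lambda)\rho$. Let $\V$ be the open set of invertible $G$ such that $|G-t\,e_N\otimes\nu|<\tau$ for some $t\in[0,1/\lambda]$ and some unit vector $\nu$.

A matrix $G\in\V$ maps the ball of diameter $1$ into the sum of a vertical segment of length $1/\lambda$ and a ball of diameter $\tau$. A translate of this sum lies in $\frac1\lambda T+(1-\frac1\lambda)T=T$. So $G^{-1}T$ contains a ball of diameter $1$. The simplices of $\T_h^\Psi$ have diameter $O(h)$, while $\omega(h)/h\to\infty$. Therefore every chart with gradient in $\V$ is admissible.

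Choose disjoint bounded convex open sets $O_i\supset\Sigma_i$ and points $x_i\in\Sigma_i$. For small $c_i>0$, there is a smooth path $M(t)$ of invertible matrices from the identity to $c_iM_i$ such that $x_i+M(t)(\Sigma_i-x_i)\subset O_i$. Indeed, one first contracts by the factor $c_i$, and then follows $c_i$ times a fixed path from the identity to $M_i$.

Multiply the vector field $M'(t)M(t)^{-1}(x-x_i)$ by a cut-off function, supported in $O_i$ and equal to $1$ near the compact set swept out by $\Sigma_i$. The flow of the sum of these fields gives a chart $\Psi_0$ with $\nabla\Psi_0=c_iM_i$ near each $\Sigma_i$.

Take $L$ so large that $|\nabla\Psi_0|/L<\tau$ and $d_i:=c_i/L<1/2$. Then $\Psi_0/L$ has gradient in $\V$. For $0\leq t\leq1/\lambda_i-d_i$, the matrix
$$d_iM_i+t\,e_N\otimes\nu_i={\rm diag}(d_i,\dots,d_i,d_i+t)\,M_i$$
lies in $\V$. We conclude by Lemma \ref{lem:stretch}.
\end{proof}

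\begin{lem}\label{lem:upperB}
In class {\rm(B)}, one has $\F''\leq\G_{\alpha,\beta}$. If $\alpha=0$, then $\F''\leq\G_{0,2\beta/N}$.
\end{lem}

\begin{proof}
For the first bound, take $v$, $\Sigma$ and $Q_i$ from Lemma \ref{lem:density} with $\gamma'=\beta$. Given numbers $t_i>1$, apply Lemma \ref{lem:chartB} to any columnar triangulation, with $\lambda_i=t_i/(\lceil t_i\rceil-1)$ and any $M_i$. Then use Lemma \ref{lem:assembly} with the layer profile of thickness $t_i$ on $Q_i$. Taking the infimum of \eqref{eq:layer} over $t_i>1$, and letting $\delta\to0$, gives $\F''\leq\G_{\alpha,\beta}$.

For the second bound, use Lemma \ref{lem:density} with $\gamma'=2\beta/N$, and the triangulation of Lemma \ref{lem:hinge}. Suppose that $\Sigma_i$ carries a patch $Q_i$. Since $a_i\notin\R\nu_i$, we can choose $M_i$ with first row $\pm a_i$. For the other indices, any $M_i$ will do. Apply Lemma \ref{lem:chartB} with all $\lambda_i$ equal to some $\lambda\in(1,2]$. As $\alpha=0$, Lemma \ref{lem:assembly} and \eqref{eq:transport} give
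$$\F''(v)\leq\int_\O f(e(v))\,dx+\kappa\beta\lambda\Big(\frac2N+2d\Big)\sum_i\HH(Q_i\cap\overline\O)+C_*\delta .$$
The constant $C_*$ does not depend on the triangulation or the chart. We may thus let $\lambda\to1$, $d\to0$, and then $\delta\to0$.
\end{proof}

The lower bound \eqref{eq:m} and Lemmas \ref{lem:upperA} and \ref{lem:upperB} prove Proposition \ref{prop:brittle}.

\section{Between plasticity and brittle fracture}\label{sec:int}

\begin{prop}\label{prop:int}
Let $\alpha,\beta\in(0,\infty)$. In both classes, $\F'\geq\G_{\alpha,\gamma}$. Statement {\rm(v)} of Theorem \ref{thm:1} holds, and in class {\rm(B)}, for every $N$,
$$\G_{\alpha,2\beta/N}\leq\F'\leq\F''\leq\G_{\alpha,\beta}.$$
\end{prop}

\begin{proof}
\emph{Lower bound.} As in \cite{B}, we combine the bound on the damaged volume with the Cauchy--Schwarz inequality. Consider a bounded sequence with limit $u$. By Proposition \ref{prop:domain}, $u\in SBD^2(\O)$ and $\chi_ke(u_k)\,dx$ converges weakly* to $[u]\odot\nu_u\,\HH\res J_u$. Let $\mu$ and $m$ be as in Section \ref{sec:brittle}, and let $\varrho$ be the weak* limit of $\e_k\chi_k|e(u_k)|_0^2\,dx$. For every open ball $B\Subset\O$,
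$$\Big(\int_{B\cap J_u}|[u]\odot\nu_u|_0\,d\HH\Big)^2\leq\liminf_k\Big(\int_B\chi_k|e(u_k)|_0\,dx\Big)^2\leq\mu(\overline B)\,\varrho(\overline B).$$
By the Besicovitch differentiation theorem, the density of $\varrho$ with respect to $\HH\res J_u$ is at least $|[u]\odot\nu_u|_0^2/m$. Therefore
\begin{equation}\label{eq:chain}
\begin{aligned}
\lim_k\F_{\e_k}(u_k,\chi_k)&\geq\liminf_k\int_\O(1-\chi_k)f(e(u_k))\,dx+\kappa\mu(\O)+\frac\alpha2\varrho(\O)\\
&\geq\int_\O f(e(u))\,dx+\int_{J_u}\Big(\kappa m+\frac{\alpha|[u]\odot\nu_u|_0^2}{2m}\Big)d\HH .
\end{aligned}
\end{equation}
By \eqref{eq:m}, this is at least $\G_{\alpha,\gamma}(u)$.

\emph{Upper bound.} This is the content of Lemmas \ref{lem:upperA} and \ref{lem:upperB}. Note that $\gamma=\beta$ in class (B) when $N=2$.
\end{proof}

\section{Optimality of the assumptions}\label{sec:opt}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Suppose that $\F_\e$ $\Gamma$-converges to $\G_{\alpha,\gamma'}$. We first show that $\gamma'\leq\gamma$. We then exhibit $u$ with $\F'(u)>\G_{\alpha,\gamma}(u)$, which is a contradiction because $\G_{\alpha,\gamma}\geq\G_{\alpha,\gamma'}$. After a translation, there are $l>0$ and an open ball $B$ with $Q=[0,l]^N\subset B\Subset\O$.

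\smallskip
\textbf{Step 1: $\gamma'\leq\gamma$.} Let $\Sigma$ be the bottom face of $Q$, and let $P\subset\Sigma$ be a slightly smaller concentric cube. Take $\psi\in C_c^\infty(\O;[0,1])$, equal to $1$ near $P$, whose support meets $\{x_N=0\}$ only in the relative interior of $\Sigma$. Put $v=s\psi\one_{\{x_N>0\}}e_1$, with $s>0$.

In case (a), use the identity chart, the unit equilateral triangulation, and the layer profile of thickness $t=\sqrt3/2$. In case (b), use Lemma \ref{lem:chartB} with $M_1$ the identity, and the profile \eqref{eq:transport}, of thickness at most $t=\lambda(2/N+2d)$. In both cases, the mesh and the damaged set of the profile do not depend on $s$, and its displacement is proportional to $s$. Lemma \ref{lem:assembly} gives
$$\kappa\gamma'|P|\leq\G_{\alpha,\gamma'}(v)=\F''(v)\leq\kappa\beta t|P|+C_*|\Sigma\setminus P|+O(s^2).$$
Let $s\to0$, and then let $P$ increase to $\Sigma$. We get $\gamma'\leq\beta t$. In case (b), we finally let $\lambda\to1$ and $d\to0$. Thus $\gamma'\leq\gamma$.

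\smallskip
In the next two steps, $u=a\one_Q$. The vector $a\neq0$ is so small that, on each face of $Q$, the function $m\mapsto\kappa m+\alpha|a\odot\nu_u|_0^2/(2m)$ is strictly increasing on $[\gamma,\infty)$. Assume that $\F'(u)=\G_{\alpha,\gamma}(u)$, and take a bounded sequence whose energies converge to this value. The inequality between the two ends of \eqref{eq:chain} holds also for $\alpha=0$. With \eqref{eq:m}, it forces
\begin{equation}\label{eq:equal}
m=\gamma\qquad\HH\text{-a.e.\ on }\partial Q .
\end{equation}

\smallskip
\textbf{Step 2: case (a).} Choose $a$ parallel to $(1,1)$. All triangles are equilateral. Those meeting $B$ are connected through common edges, so they belong to a single lattice, of side at least $h_k$. The directions of their heights are spaced by $\pi/3$. The angles from $e_1$ and from $e_2$ to the nearest height direction add up to $\pi/6$.

Along a subsequence, this angle is therefore at least $\pi/12$ for a fixed $\xi\in\{e_1,e_2\}$. By \eqref{eq:chord2}, $L_\xi(T)\geq wh_k/\cos(\pi/12)$ for the triangles meeting $B$. Lemma \ref{lem:count} gives $m\geq\gamma/\cos(\pi/12)$ on two sides of $Q$, which contradicts \eqref{eq:equal}.

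\smallskip
\textbf{Step 3: case (b).} Choose $a=se_N$ and put $\zeta=s\,e_N\otimes e_N$. Equality holds throughout \eqref{eq:chain}, and $e(u)=0$. Hence, along a subsequence, $(1-\chi_k)e(u_k)\to0$ in $L^2$, and
$$\mu=\gamma\,\HH\res\partial Q,\qquad\varrho=\gamma^{-1}|a\odot\nu_u|_0^2\,\HH\res\partial Q .$$
Let $E=(l/3,2l/3)^{N-1}$ and $Z=E\times(-r,r)$. We choose $r<l$ small and such that, along a subsequence, $u_k(\cdot,\pm r)\to u(\cdot,\pm r)$ in $L^1(E)$. Neither $\mu$ nor $\varrho$ charges $\partial Z$. By the Cauchy--Schwarz inequality, $\chi_ke(u_k)$ does not concentrate on $\partial Z$ either, so $\int_Z\chi_ke(u_k)\to\zeta|E|$. Expanding the square, we find
$$\int_Z\e_k\chi_k\Big|e(u_k)-\frac\zeta{\gamma\e_k}\Big|_0^2dx\to\Big(\frac1\gamma-\frac2\gamma+\frac1\gamma\Big)|\zeta|_0^2|E|=0 .$$
It follows that $e(u_k)-\chi_k\zeta/(\gamma\e_k)\to0$ in $L^1(Z)$. Integrating the entry $(N,N)$ along vertical lines gives
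\begin{equation}\label{eq:thick}
m_k(y):=\frac1{\e_k}\int_{-r}^r\chi_k(y,t)\,dt\to\gamma\quad\text{in }L^1(E),\qquad\text{where }\gamma=\frac{2\beta}N\leq\frac23\beta .
\end{equation}

On the other hand, the damaged simplices contained in $Z$ have total volume $(\gamma|E|+o(1))\e_k$. Let $T$ be one of them, and take $\xi=e_N$ in \eqref{eq:chord}. The part of $T$ lying over $\{\ell_T\geq\frac34L_\xi(T)\}$ has volume at least $3N4^{-N}|T|$. On this set, $m_k\geq\frac34h_k/\e_k\geq\frac7{10}\beta$ for $k$ large. Summing over $T$, we get
$$\liminf_k\int_{\{m_k\geq7\beta/10\}}m_k\,dy\geq3N4^{-N}\gamma|E|>0 .$$
Since $\frac7{10}>\frac23$, this contradicts \eqref{eq:thick}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJVG} G. Allaire, F. Jouve, N. Van Goethem, Damage and fracture evolution in brittle materials by shape optimization methods, \emph{J. Comput. Phys.} 230 (2011).

\bibitem{AK} G. Allaire, R. V. Kohn, Optimal bounds on the effective behavior of a mixture of two well-ordered elastic materials, \emph{Quart. Appl. Math.} 51 (1993).

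\bibitem{ACDM} L. Ambrosio, A. Coscia, G. Dal Maso, Fine properties of functions with bounded deformation, \emph{Arch. Rational Mech. Anal.} 139 (1997).

\bibitem{AIR} D. Andreakis, F. Iurlano, F. Rindler, Shape optimization of light structures with general Hooke's laws, arXiv:2609.08732.

\bibitem{BB} J.-F. Babadjian, \'E. Bonhomme, Discrete approximation of the Griffith functional by adaptive finite elements, \emph{SIAM J. Math. Anal.} 55 (2023).

\bibitem{BIR} J.-F. Babadjian, F. Iurlano, F. Rindler, Concentration versus oscillation effects in brittle damage, \emph{Comm. Pure Appl. Math.} 74 (2021).

\bibitem{B} \'E. Bonhomme, Effects of oscillation scales in discrete brittle damage models, arXiv:2502.08330.

\bibitem{CC} A. Chambolle, V. Crismale, A density result in $GSBD^p$ with applications to the approximation of brittle fracture energies, \emph{Arch. Ration. Mech. Anal.} 232 (2019).

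\bibitem{CDM} A. Chambolle, G. Dal Maso, Discrete approximation of the Mumford--Shah functional in dimension two, \emph{M2AN Math. Model. Numer. Anal.} 33 (1999).

\bibitem{CT} G. Cortesani, R. Toader, A density result in $SBV$ with respect to non-isotropic energies, \emph{Nonlinear Anal.} 38 (1999).

\bibitem{Cr} V. Crismale, On the approximation of $SBD$ functions and some applications, \emph{SIAM J. Math. Anal.} 51 (2019).

\bibitem{CFS} V. Crismale, M. Friedrich, J. Seutter, Adaptive finite element approximation for quasi-static crack growth, arXiv:2503.18664.

\bibitem{DM} G. Dal Maso, Generalised functions of bounded deformation, \emph{J. Eur. Math. Soc.} 15 (2013).

\bibitem{DT} F. Demengel, R. Temam, Convex functions of a measure and applications, \emph{Indiana Univ. Math. J.} 33 (1984).

\bibitem{FM} G. A. Francfort, J.-J. Marigo, Stable damage evolution in a brittle continuous medium, \emph{European J. Mech. A Solids} 12 (1993).

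\bibitem{GR} L. Gennaioli, F. Rindler, Concentration phenomena and the Vanishing Mass Conjecture, arXiv:2608.20899.

\bibitem{K} J.-P. Kahane, Trois notes sur les ensembles parfaits lin\'eaires, \emph{Enseign. Math.} 15 (1969).

\bibitem{MS} S. M\"uller, V. \v Sver\'ak, Convex integration for Lipschitz mappings and counterexamples to regularity, \emph{Ann. of Math.} 157 (2003).

\bibitem{Temam} R. Temam, \emph{Mathematical problems in plasticity}, Gauthier-Villars, 1985.

\end{thebibliography}

\end{document}
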